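# Real-coded genetic algorithms converge in √d generations: tight bounds for finite populations with crossover and rank selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyse the generational genetic algorithm on $\mathbb R^d$ with $N\ge2$ individuals, rank-based selection of moderate pressure, two-parent crossover and Gaussian mutation. We prove that its mean satisfies the descent inequality of normalized gradient descent. On smooth Polyak–Łojasiewicz objectives with condition number $\kappa$, the whole population reaches accuracy $\varepsilon$ in $\tilde O(\kappa(\sqrt d+d/N)\log(1/\varepsilon))$ generations. This remains true under arbitrary perturbations of the objective of relative size about $1/(\kappa(\sqrt d+d/N))$, which may be discontinuous and create infinitely many local minima. The dependence on $d$ and $N$ is tight up to logarithms. For $N\approx\sqrt d$ and bounded $\kappa$, up to logarithms, no comparison-based algorithm uses fewer evaluations, no polynomial-query algorithm tolerates larger perturbations, and every mutation-only algorithm needs $\sqrt d$ times as many generations.

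## 1. Introduction

### 1.1 The algorithm

We minimize a Borel function $V:\mathbb R^d\to\mathbb R$. Fix rank weights $\pi_1\ge\dots\ge\pi_N\ge0$ with sum $1$, and mutation strengths $\sigma_t>0$. The initial individuals $X_0^1,\dots,X_0^N$ are i.i.d. $\mathcal N(x_0,\sigma_0^2I)$.

In generation $t$, the individual with the $j$-th smallest value of $V$ gets weight $\pi_j$, with ties broken by index. Write $w_t^i$ for the weight of $X_t^i$. Independently for each $i$, draw two independent parents $I,J$ from $w_t$ and set
$$X_{t+1}^i=(1-\gamma)\odot X_t^I+\gamma\odot X_t^J+\sigma_{t+1}\xi,\qquad \xi\sim\mathcal N(0,I).$$
The crossover is either *blend*, with $\gamma$ uniform on $[0,1]^d$, or *midpoint*, with $\gamma\equiv\frac12$. Put $\theta=\mathbb E[\gamma_1^2+(1-\gamma_1)^2]$, which equals $\frac23$ and $\frac12$ respectively. With blend crossover, this is the synchronous algorithm of [1], with rank-based selection and a mutation schedule.

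For $x\in\mathbb R^N$ let
$$G(x)=N^{-2}\sum_{i,j}|x_i-x_j|,\qquad \operatorname{osc}x=\max_ix_i-\min_ix_i .$$
We assume $G(N\pi)\ge p>0$ and $N\pi_1\le K$, together with one of the following.

* **(S1)** $K\theta<1$. This includes linear ranking with pressure below $1/\theta$, and truncation selection keeping a fixed fraction in $(\theta,1)$.
* **(S2)** Crossover is midpoint and selection is by binary tournament: each parent is the better of two independent uniform individuals. Here $K=2$ and $p=\frac12$.

In both cases $K\le2$, $p\le1$ and $\rho:=K\theta\le1$. Constants $C$ depend only on $K,p,\theta$. We write
$$m_t=\frac1N\sum_iX_t^i,\qquad D=\sqrt d+\frac dN,\qquad c=\frac p{160}.$$

### 1.2 Previous results

The kinetic theory of genetic algorithms aims at convergence guarantees for the algorithm as it is run. Borghi and Pareschi [2] proved that the mean of the infinite-population model approaches a global minimizer under sufficiently strong Boltzmann selection. Borghi [1] bounded the distance between the finite and infinite populations under fitness-proportional selection. For $d>2$, the sampling error in that bound is $CTe^{C'T}N^{-1/d}$, so this route requires $N$ exponential in $d$. Rank-based selection is left open in [1]. Malo et al. [3] develop a modular operator framework for finite-population guarantees.

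Bounds of order $d\log(1/\varepsilon)$ on the number of evaluations are known for methods that maintain a single search point. These include the $(1+1)$ evolution strategy [4], random finite differences [5], and the rank-based method of Ye [6]. Whitelam [7] relates a mutation–selection algorithm without crossover to gradient descent.

Rigorous benefits of crossover are known on specific functions of bit strings, for example [8, 9]. Approximate theories predict a square-root law for the number of generations on additive bit-string problems [10, 11], and a "genetic repair" effect of recombination on the sphere function [12].

To my knowledge, no convergence bound polynomial in $d$ was known for the algorithm above on a general class of objectives, even smooth strongly convex ones.

### 1.3 New results

**Theorem 1 (descent).** Let $T\ge1$ and $\delta\in(0,1)$. There are an integer $\ell$ and a number $B$, depending only on $d,N,T,\delta,K,p,\theta$, with
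$$1\le\ell\le B\le C\log^C(2dNT/\delta),$$
for which the following holds. Call a deterministic schedule *admissible* if it is nonincreasing and $\sigma_{t+\ell}\ge\sigma_t/2$ for all $t$. Take any admissible schedule, any $V$, and any $U$ with $L$-Lipschitz gradient. With probability at least $1-\delta$, for all $0\le n\le T-\ell$,
$$U(m_{n+\ell})\le U(m_n)-c\,\ell\sigma_n|\nabla U(m_n)|+\ell BLD\sigma_n^2+4\ell\eta_n, \tag{1}$$
where $\eta_n=\max\{|V-U|(X_t^i): n\le t<n+\ell,\ i\le N\}$. On the same event, for all $i$ and $0\le n\le t\le\min(n+\ell,T)$,
$$|X_t^i-m_n|_\infty\le\sqrt B\,\sigma_n,\qquad |m_0-x_0|_\infty\le\sqrt B\,\sigma_0. \tag{2}$$

A single mutation can raise $U$ by order $Ld\sigma^2$. The content of (1) is that the population pays only $LD\sigma^2$ per generation, up to logarithms. No convexity is assumed.

**Theorem 2 (global convergence).** Let $U$ have $L$-Lipschitz gradient and finite infimum $U_*$. Assume $|\nabla U|^2\ge2\mu(U-U_*)$ with $0<\mu\le L$, as holds for $\mu$-strongly convex $U$. Put $\kappa=L/\mu$ and $H=64B\kappa D/c^2$. Suppose that, for some $\eta\ge0$ and $\Delta>0$,
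$$|V-U|\le \frac{U-U_*}{H}+\eta\quad\text{on }\mathbb R^d,\qquad U(x_0)-U_*\le\Delta/2.$$
Use the schedule
$$\sigma_t=\frac{c\sqrt{2\mu\Delta_{\lfloor t/\ell\rfloor}}}{4BLD},\qquad \Delta_j=\max\{\Delta(1-8\ell/H)^j,\ H\eta\}.$$
Then, with probability at least $1-\delta$, for all $t\le T$,
$$\max_iV(X_t^i)-\inf V\le3\max\{\Delta e^{-8t/H},\ H\eta\}.$$

For $\eta=0$, relative accuracy $\varepsilon$ therefore takes $\tilde O(\kappa D\log(1/\varepsilon))$ generations, where $\tilde O$ hides powers of $\log(2dNT/\delta)$. For $2\le N\le\sqrt d$ this amounts to $\tilde O(\kappa d\log(1/\varepsilon))$ evaluations.

When $U_*=0$, the theorem covers $V=(1+h/H)U$ for every Borel function $h$ with $|h|\le1$. Such a $V$ can be nowhere continuous, or have local minima accumulating at the optimum. The algorithm is also unchanged by strictly increasing transformations of $V$.

For the lower bounds, fix a smooth radial cutoff $\chi:\mathbb R^d\to[0,1]$ with profile independent of $d$, equal to $1$ for $|x|\le\frac12$ and to $0$ for $|x|\ge1$. For a unit vector $v$, set
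$$U_v(x)=\tfrac12|x|^2-r_0\,\chi(x)\,v\cdot x .$$
For a small absolute constant $r_0\le\frac14$ we have $\frac12I\preceq\nabla^2U_v\preceq\frac32I$. The minimum is $-r_0^2/2$, attained at $r_0v$. Start from $x_0=0$, and say that $x$ *solves* $v$ if $|x-r_0v|\le r_0/4$. This is necessary for reducing the initial error by a factor $32$.

**Theorem 3 (optimality).** Let $d$ be large. For each algorithm in (a)–(c) there is $v$ such that, on $U_v$, with probability at least $\frac34$ no evaluated point solves $v$.

(a) Any comparison-based algorithm making at most $d/(4\log d)$ evaluations.

(b) The genetic algorithm with any admissible schedule, during its first $\min\{T,\ r_0\sqrt{d/B}/25\}$ generations. Here $\delta=\frac1{10}$ and $N(T+1)\le e^{d/2}$.

(c) Any mutation-only algorithm with $N$ offspring per generation, during its first $d/(4\log(8Nd))$ generations. Mutation-only means that each offspring is $x+\sigma\xi$, where $x$ is $x_0$ or an individual of an earlier generation, and $x,\sigma$ are chosen arbitrarily before $\xi\sim\mathcal N(0,I)$ is drawn.

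(d) Moreover, suppose $\lambda:=\frac4{r_0}\sqrt{2\log(8Q)/d}\le1$. For any randomized algorithm making $Q$ evaluations, there are $v$ and $V$ with $|V-U_v|\le\lambda(U_v-\min U_v)$ such that, with probability at least $\frac34$, no evaluated point is better than $x_0$.

Parts (a) and (b) show that $D$ is the correct time scale up to logarithms. Part (c) shows that the speed-up is due to crossover. Part (d) shows that for $N\ge\sqrt d$ the tolerance in Theorem 2 has the best possible power of $d$. The arguments for (a), (c) and (d) are known in substance, from [13], [4] and [14, 15] respectively. I include them for completeness.

**Scope.** The logarithmic factors are not optimized, and I do not claim optimality in $\kappa$. The schedule uses the parameters $L,\mu,\Delta,\eta$. Selection stronger than (S1) or (S2) is not covered.

**Method.** We take no mean-field limit. Selection acts only through the pedigree, and a window of $k$ generations has at most $N^{4kN}$ possible pedigrees. This number does not depend on $d$, so Gaussian concentration holds for all pedigrees at once. We may therefore redraw the mutations independently of the actual pedigree, at a cost of about $\sigma$ per individual, although the population has radius about $\sigma\sqrt d$. The remaining dependence is inbreeding, which contributes the term $d/N$. Conditioning on a pedigree is a classical device in quantitative genetics; see [16].

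## 2. Conventions and tools

Let $\Lambda=C_0\log(2dNT/\delta)$ with $C_0$ large. Write $x\lesssim y$ for $x\le C\Lambda^Cy$. An event is *likely* if it fails with probability at most $(dNT\Lambda)^Ce^{-\Lambda}$, with $C$ independent of $C_0$. We intersect at most $(dNT\Lambda)^C$ likely events, so for large $C_0$ the total failure probability is at most $\delta$.

Let $k=\lceil C_1\Lambda\rceil$, where $C_1$ is fixed in Lemma 6. We will choose $\ell\ge2k$ in Section 5. Until then we use only that the schedule is nonincreasing and $\sigma_{t+2k}\ge\sigma_t/2$.

All crossover weights, mutations, and uniform variables used to draw parents are independent. Let $\mathcal F_t$ be generated by those of generations up to $t$. We extend the process back to time $-2k$ by setting $X_t^i=x_0$ and $\sigma_t=0$ for $t<0$. The random variables are still drawn at these times.

We use the Azuma–Hoeffding inequality and three other standard facts [17, 18].

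**(T1) Matrix Chernoff.** Let $Y_i$ be independent positive semidefinite $m\times m$ matrices with $\|Y_i\|\le b$, and let $0<\epsilon\le1$. With probability at least $1-me^{-\Lambda}$,
$$\Big\|\sum Y_i\Big\|\le(1+\epsilon)\Big\|\sum\mathbb EY_i\Big\|+3b\Lambda/\epsilon.$$
This follows from [17, Theorem 1.1] and $(1+x)\log(1+x)-x\ge x^2/(2+x)$.

**(T2) Gaussian concentration.** If $\omega$ is standard Gaussian and $A$ is a closed set of probability at least $\frac12$, then $\mathbb P(\operatorname{dist}(\omega,A)>x)\le e^{-x^2/2}$. If $Y$ is a centred Gaussian vector in $\mathbb R^m$ with covariance at most $b^2I$, then $\mathbb P(|Y|>b(\sqrt m+x))\le e^{-x^2/2}$.

**(T3) Efron–Stein.** If $F$ is a function of independent variables and $F_a$ does not depend on the $a$-th one, then $\operatorname{Var}F\le\sum_a\mathbb E(F-F_a)^2$.

The first lemma quantifies selection with an inaccurate ranking.

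**Lemma 4.** Let $x,e\in\mathbb R^N$, let $\bar x$ be the mean of $x$, and let $w$ be the weights obtained by ranking $x+e$. Then
$$\sum_iw_ix_i-\bar x\le-\tfrac p4G(x)+2G(e).$$

*Proof.* Let $w'$ be the weights obtained by ranking $x$. By the rearrangement inequality, $w\cdot(x+e)\le w'\cdot(x+e)$. Since $|w_i'-w_i|\le2/N$,
$$w\cdot x\le w'\cdot x+\sum_i(w_i'-w_i)(e_i-\bar e)\le w'\cdot x+2G(e).$$
Now sort $x$ increasingly and put $y_j=-N\pi_j$, which is also nondecreasing. Let $x_j',y_j'\ge0$ be the successive increments of the two sequences, and let $u_j=j/N$. The quantity $\bar x-w'\cdot x$ is the empirical covariance of $x$ and $y$, which equals
$$\sum_{j,l<N}x'_jy'_l\,\big(\min(u_j,u_l)-u_ju_l\big).$$
We have $\min(u,v)-uv\ge u(1-u)v(1-v)$ and $G(x)=2\sum_jx_j'u_j(1-u_j)$. Hence the covariance is at least $G(x)G(y)/4\ge pG(x)/4$. ∎

The second lemma uses the resampling argument of Chatterjee [19].

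**Lemma 5.** Let $\omega=(\omega_u)_u$ be a finite sequence of independent variables, and $\omega'$ an independent copy. Let $\omega^{(u)}$ have its $u$-th entry taken from $\omega'$, and let $\omega^{[u]}$ have its first $u$ entries taken from $\omega'$. For square-integrable real functions $Y,Z$, and $f$ with $1$-Lipschitz derivative,
$$\big|\mathbb Ef(Y(\omega)+Z(\omega))-\mathbb Ef(Y(\omega)+Z(\omega'))\big|\le\tfrac12\sum_u\mathbb E\big[|Y(\omega)-Y(\omega^{(u)})|\,|Z(\omega^{[u-1]})-Z(\omega^{[u]})|\big].$$

*Proof.* Write $y=Y(\omega)$, $y'=Y(\omega^{(u)})$, $z=Z(\omega^{[u-1]})$ and $z'=Z(\omega^{[u]})$. The difference on the left is the sum over $u$ of $T_u=\mathbb E[f(y+z)-f(y+z')]$. Exchanging $\omega_u$ and $\omega_u'$ gives $T_u=\mathbb E[f(y'+z')-f(y'+z)]$. Adding the two expressions gives $2|T_u|\le\mathbb E|y-y'||z-z'|$. ∎

## 3. Mixing of ancestry

In each of the $d$ coordinates, the algorithm reads
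$$X_t=A_tX_{t-1}+\sigma_t\xi_t .$$
Here $A_t$ is a row-stochastic $N\times N$ matrix, depending on the coordinate, whose $i$-th row puts masses $1-\gamma$ and $\gamma$ on the two parents of $i$. Let $M_{t,j}=A_t\cdots A_{j+1}$, with $M_{j,j}=I$. Let $M^{(s)}_{t,j}$ be the same product with the crossover weights of generations after $s$ replaced by $\frac12$ and the parents unchanged. Thus $M^{(s)}_{t,j}=M_{t,j}$ for $s\ge t$.

**Lemma 6.** The following is likely, simultaneously for all coordinates and all times in $[-2k,T]$.

(a) $\|M^{(s)}_{t,j}\|\lesssim1$ whenever $0\le t-j\le2k$.

(b) $\operatorname{osc}(M_{j+k,j}x)\le e^{-\Lambda}\operatorname{osc}x$ for all $x\in\mathbb R^N$.

*Proof.* (a) Fix $j$, $s$ and a coordinate. Let $R_t^i$ be the rows of $M^{(s)}_{t,j}$, viewed as probability vectors. Let $\bar R_t$ be their mean, and put
$$\Sigma_t=\sum_i(R_t^i-\bar R_t)(R_t^i-\bar R_t)^{\mathsf T}.$$
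Given $\mathcal F_t$, the vectors $Y^i=R_{t+1}^i-\sum_lw_t^lR_t^l$ are i.i.d. with $|Y^i|^2\le2$. Since the two parents are independent,
$$\mathbb E[Y^iY^{i\mathsf T}\mid\mathcal F_t]\preceq\theta\operatorname{Cov}_{w_t}(R_t)\preceq\theta\sum_lw_t^l(R_t^l-\bar R_t)(R_t^l-\bar R_t)^{\mathsf T}\preceq\frac\rho N\Sigma_t. \tag{3}$$
Also $\Sigma_{t+1}\preceq\sum_iY^iY^{i\mathsf T}$. By (T1) with $\epsilon=1/k$, it is likely that
$$\|\Sigma_{t+1}\|\le(1+1/k)\|\Sigma_t\|+6k\Lambda .$$
As $\|\Sigma_j\|=1$, this gives $\|\Sigma_t\|\lesssim1$ for $t\le j+2k$.

The squared norm of a row-stochastic matrix is at most its largest column sum. For each factor of the product, this sum is at most the largest number of times one individual is drawn as a parent. By the scalar case of (T1), that number is likely at most $8+3\Lambda$. Since the factors preserve constant vectors,
$$\sqrt N\,|\bar R_{t+1}-\bar R_t|\le(8+3\Lambda)^{1/2}\|\Sigma_t\|^{1/2}\lesssim1 .$$
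Finally, $\sqrt N|\bar R_j|=1$ and $\|M_{t,j}^{(s)}\|\le\|\Sigma_t\|^{1/2}+\sqrt N|\bar R_t|$. This proves (a).

(b) Use the rows of $M_{t,j}$, and let
$$v_t=N^{-2}\sum_{i,l}|R_t^i-R_t^l|^2=\tfrac2N\operatorname{tr}\Sigma_t .$$
We claim that $\mathbb Ev_t\le4e^{-(t-j)/C}$. Under (S1), this follows by taking traces in (3).

Under (S2), let $q_t=N^{-2}\sum_{i,l}|R_t^i-R_t^l|^4$. Drop the index $t$, denote the next generation by primes, and condition on $\mathcal F_t$. We may assume $q>0$. Put $b_i=|R^i-\bar R|^2$ and $x=v/\sqrt q\in(0,1]$.

The $b_i$ have mean $v/2$ and mean square at most $q$. By the Paley–Zygmund inequality, a fraction at least $x^2/16$ of them are at least $v/4$. A tournament returns one of two uniform indices, so (3) gives
$$\mathbb Ev'\le\sum_iw^ib_i\le N^{-2}\sum_{i,l}\max(b_i,b_l)=v-N^{-2}\sum_{i,l}\min(b_i,b_l)\le v-2^{-10}x^4v.$$

The difference of two distinct new rows has the form $(Y+Z)/2$, with $Y,Z$ i.i.d. and symmetric, $\mathbb E|Y|^2\le2v$ and $\mathbb E|Y|^4\le4q$. Therefore
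$$\mathbb Eq'\le\tfrac1{16}\big(2\cdot4q+6\cdot4v^2\big),\qquad \mathbb E\sqrt{q'}\le\tfrac34\sqrt q+2v.$$
Let $\Psi=v+\beta\sqrt q$ with $\beta=2^{-27}$. Treating $x\le\frac1{16}$ and $x>\frac1{16}$ separately, we obtain
$$\mathbb E\Psi'-\Psi\le\sqrt q\,\big(-2^{-10}x^5+2\beta x-\beta/4\big)\le-\beta\sqrt q/8\le-\beta\Psi/16 .$$
Initially $\Psi\le4$, so the claim follows.

Choose $C_1$ so that $\mathbb Ev_{j+k}\le e^{-6\Lambda}$ and, under (S1), $\rho^k\le e^{-\Lambda}$. Then $v_{j+k}\le e^{-5\Lambda}$ is likely. On this event any two rows have $\ell^1$-distance at most $N^{3/2}e^{-5\Lambda/2}\le e^{-\Lambda}$, which gives (b). ∎

It is also likely that all entries of all $\xi_t$ are at most $\sqrt{2\Lambda}$ in absolute value. On these events, in each coordinate and for $t\ge0$,
$$\operatorname{osc}X_t\le e^{-\Lambda}\operatorname{osc}X_{t-k}+4k\sqrt{2\Lambda}\,\sigma_t .$$
Since $\sigma_{t-k}\le2\sigma_t$, induction gives
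$$\operatorname{osc}X_t\le8k\sqrt{2\Lambda}\,\sigma_t\quad\text{in each coordinate, for all }t\le T. \tag{4}$$

## 4. The shape of the population

For a function $f$, write $f(X_t)$ for the vector $(f(X_t^i))_{i\le N}$.

**Proposition 7.** Fix $0\le t\le T$, and put $r=t-2k$ and $\sigma=\sigma_t$. Let $g$ be an $\mathcal F_r$-measurable vector. The following is likely:

(i) $|m_t-m_{t-1}|\lesssim\sigma\sqrt D$;

(ii) $\operatorname{osc}(g\cdot X_t)\lesssim\sigma\sqrt N\,|g|$;

(iii) $G\big(U(X_t)-g\cdot X_t\big)\lesssim\sigma|\nabla U(m_r)-g|+LD\sigma^2$.

Part (iii) is the main estimate. Taylor's formula and (4) would only give $d$ in place of $D$.

*Proof.* **Step 1: removing the distant past.** Put $s=t-k$. For $r\le j\le t$, write
$$X_j=M_{j,r}X_r+W_j,\qquad W_j=\sum_{r<h\le j}\sigma_hM_{j,h}\xi_h .$$
In this window $\sigma_h\le2\sigma$. Let $z\in\mathbb R^d$ be the mean of the population $M_{s,r}X_r$. Row-stochastic matrices do not enlarge the range of a vector, and $\sqrt d\,e^{-\Lambda}\le1$. Thus Lemma 6(b) and (4) give
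$$|X_j^i-z-W_j^i|\lesssim\sigma\quad(s\le j\le t),\qquad |z-m_r|\lesssim\sigma\sqrt d. \tag{5}$$

A *pedigree* $P$ is a list of the two parents of every individual in generations $r+1,\dots,t$. There are $N^{4kN}$ pedigrees. Put
$$R=(2\Lambda+8kN\log N)^{1/2}\lesssim\sqrt N,\qquad\text{so that}\qquad N^{4kN}e^{-R^2/2}=e^{-\Lambda}. \tag{6}$$
For each fixed $P$, the formulas above define matrices $M^P$, populations $W^P$ and a point $z^P$. We will prove bounds for all $P$ simultaneously, and then substitute the actual pedigree.

**Step 2: proof of (i) and (ii).** Condition on $\mathcal F_r$ and on all crossover weights in the window. The mutations in the window remain standard Gaussian. Consider a fixed $P$ whose matrices obey the bound of Lemma 6(a).

The mean of $W_j^P$ is a centred Gaussian vector in $\mathbb R^d$ whose covariance has norm $\lesssim\sigma^2/N$. The vector $g\cdot W_t^P$ is centred Gaussian in $\mathbb R^N$, and its covariance has norm $\lesssim\sigma^2|g|^2$. By (T2) and (6), it is likely that for all such $P$ their Euclidean norms are respectively
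$$\lesssim\frac{\sigma(\sqrt d+R)}{\sqrt N}\lesssim\sigma\sqrt D,\qquad\qquad \lesssim\sigma|g|(\sqrt N+R)\lesssim\sigma\sqrt N|g| .$$
The actual pedigree is likely to be one of these. Now (5) gives (i) and (ii).

**Step 3: redrawing the noise.** For blend crossover, write each weight as $\Phi(\nu)$, where $\nu$ is standard Gaussian and $\Phi$ is its distribution function. Note that $\Phi$ is $1$-Lipschitz.

Let $\mathcal H$ be generated by $\mathcal F_r$ and the crossover weights of generations in $(r,s]$. Let $\omega$ collect the mutations of generations in $(r,t]$ and the variables $\nu$ of generations in $(s,t]$. Then $\omega$ is a standard Gaussian vector independent of $\mathcal H$. For fixed $P$, the point $z^P$ is $\mathcal H$-measurable. Define
$$\varphi_P(y)=U(z^P+y)-g\cdot(z^P+y),\qquad \mathcal G(P)=\mathbb E'\,G\big(\varphi_P(W_t^P(\omega'))\big).$$
Here $\mathbb E'$ integrates an independent copy $\omega'$ of $\omega$, with $P$ and the $\mathcal H$-measurable data held fixed.

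Let $A_P$ be the set of $\omega'$ whose mutation entries are bounded by $\sqrt{2\Lambda}$ and which satisfy $G(\varphi_P(W_t^P(\omega')))\le4\mathcal G(P)$. This set is closed. By Markov's inequality and the Gaussian tail bound, it has probability at least $\frac12$. By (T2) and (6), it is likely that $\operatorname{dist}(\omega,A_P)\le R$ for every $P$.

Take the actual pedigree $P$, and choose $\omega'\in A_P$ with $|\omega-\omega'|\le R$. Mark the objects built from $(P,\omega')$ by primes. Subtracting the two recursions gives
$$W_t-W_t'=\sum_{r<j\le t}M_{t,j}\big[(A_j-A_j')W'_{j-1}+\sigma_j(\xi_j-\xi_j')\big].$$
All entries of $W$ and $W'$ are at most $4k\sqrt{2\Lambda}\,\sigma$ in absolute value. Each entry of $(A_j-A_j')W_{j-1}'$ is the corresponding $\gamma-\gamma'$ times a difference of two entries of $W'_{j-1}$. Lemma 6(a) therefore yields
$$\Big(\sum_i|W_t^i-W_t'^{\,i}|^2\Big)^{1/2}\lesssim\sigma R,\qquad\text{hence}\qquad\frac1N\sum_i|W_t^i-W_t'^{\,i}|\lesssim\sigma .$$

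Put $\Gamma=|\nabla U(m_r)-g|+L\sigma\sqrt d$. By (5), $|\nabla\varphi_P|\lesssim\Gamma$ on a ball about $0$ that contains all the points $W_t^i$, $W_t'^{\,i}$ and $X_t^i-z$. Consequently
$$G\big(U(X_t)-g\cdot X_t\big)\lesssim\mathcal G(P)+\sigma\Gamma. \tag{7}$$

**Step 4: inbreeding.** In the rest of the proof, $W'=W^P(\omega')$, where $P$ is the actual pedigree and $\omega'$ is an independent copy of $\omega$. Under $\mathbb E'$, the $d$ coordinates of $W'$ are independent. In this step fix one coordinate, so that $W_j'^{\,i}$ is a real variable. It is centred and has second moment at most $8k\sigma^2$.

For centred real variables we use Zolotarev's distance between their laws,
$$\zeta(Y,Z)=\sup\{|\mathbb Ef(Y)-\mathbb Ef(Z)|: f'\text{ is 1-Lipschitz}\}\le\tfrac12(\mathbb EY^2+\mathbb EZ^2).$$
Let $j_0=s$ under (S1), and $j_0=r$ under (S2). Define reference laws by $Z_{j_0}=0$ and
$$Z_{j+1}\overset{\rm law}=(1-\gamma)Z_j+\gamma\tilde Z_j+\sigma_{j+1}\xi,$$
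where $\tilde Z_j$ is a copy of $Z_j$ and the four variables on the right are independent. Put
$$e_j^i=\zeta(W_j'^{\,i},Z_j),\qquad S_j=\sum_ie_j^i,$$
with the law of $W'$ taken under $\mathbb E'$. For $j\ge j_0$ these numbers are $\mathcal F_j$-measurable, and $e_j^i\le8k\sigma^2$. We show that it is likely that
$$S_t\lesssim\sigma^2. \tag{8}$$

Define the kinship matrix $\Xi_j=\sum_{r<h\le j}M_{j,h}^{(s)}M_{j,h}^{(s)\mathsf T}$. It is $\mathcal F_j$-measurable, and its entries lie in $[0,2k]$. We claim that if individual $i$ of generation $j+1$ has parents $I,J$, where $j\ge j_0$, then
$$e_{j+1}^i\le\tfrac\theta2(e_j^I+e_j^J)+4k\sigma^2\,\Xi_j(I,J). \tag{9}$$

To prove this, condition on the child's own redrawn variables $\gamma,\xi$. Apply Lemma 5 to $(1-\gamma)W_j'^{\,I}$ and $\gamma W_j'^{\,J}$. Group the independent variables by individual $u=(h,l)$, with $r<h\le j$, and list later generations first.

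Resampling the variables of $u$ changes $W_h'^{\,l}$ by some amount $Y_u$, with $\mathbb E'Y_u^2\le32k\sigma^2$. The same $Y_u$ occurs in both factors of Lemma 5, because earlier generations have not yet been replaced. The resulting changes in $W_j'^{\,I}$ and $W_j'^{\,J}$ are $Y_u$ times the $(I,l)$ and $(J,l)$ entries of the respective matrix products from $h$ to $j$.

These two entries involve only generations after $h$. One uses the first copy of the variables, and the other uses the second copy. So they are independent of each other and of $Y_u$. Their means are $M^{(s)}_{j,h}(I,l)$ and $M^{(s)}_{j,h}(J,l)$. Summing over $u$, the cost of making the two parents independent is at most
$$\tfrac12\gamma(1-\gamma)\cdot32k\sigma^2\,\Xi_j(I,J)\le4k\sigma^2\,\Xi_j(I,J).$$
This includes the case $I=J$. Replacing the now independent parents by $Z_j$ and $\tilde Z_j$ costs at most $(1-\gamma)^2e_j^I+\gamma^2e_j^J$. Averaging over $\gamma$ proves (9).

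Given $\mathcal F_j$, the right sides of (9), for $i=1,\dots,N$, are i.i.d., nonnegative and $\lesssim\sigma^2$. Since $w_j^i\le K/N$, their sum has conditional mean
$$\theta N\sum_iw_j^ie_j^i+4k\sigma^2N\,w_j^{\mathsf T}\Xi_jw_j\le\rho S_j+8k\sigma^2\|\Xi_j\| .$$
By (T1) with $\epsilon=1/k$ and Lemma 6(a), it is likely that for $j_0\le j<t$,
$$S_{j+1}\le(1+1/k)\rho S_j+C\Lambda^C\sigma^2 .$$
Under (S1), $S_{j_0}\le8kN\sigma^2$ and $\rho^k\le1/N$. Under (S2), $S_{j_0}=0$. Iterating gives (8) in both cases.

**Step 5: conclusion.** Return to $\mathbb R^d$, and let $Z$ have independent coordinates with the law of $Z_t$. Replace the coordinates of $W_t'^{\,i}$ one at a time by those of $Z$. Using (8) in every coordinate, we get
$$\frac1N\sum_i\big|\mathbb E'\varphi_P(W_t'^{\,i})-\mathbb E'\varphi_P(Z)\big|\lesssim L\sigma^2\frac dN. \tag{10}$$

Next fix $i$ and write $Y=W_t'^{\,i}$. Setting its $a$-th coordinate to zero changes $\varphi_P(Y)$ by at most $|\partial_a\varphi_P(Y)||Y_a|+LY_a^2/2$. By (T3),
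$$\operatorname{Var}'\varphi_P(Y)\le\mathbb E'\Big[2|\nabla\varphi_P(Y)|^2|Y|_\infty^2+\tfrac12L^2d\,|Y|_\infty^4\Big].$$
We have $|\nabla\varphi_P(Y)|\le|\nabla\varphi_P(0)|+L\sqrt d\,|Y|_\infty$. Moreover, $|Y|_\infty$ is at most $4k\sigma$ times the largest absolute value of $2kNd$ standard Gaussians, so $\mathbb E'|Y|_\infty^4\lesssim\sigma^4$. Hence $\operatorname{Var}'\varphi_P(Y)\lesssim\sigma^2\Gamma^2$.

For any real $b$ we have $G(x)\le\frac2N\sum_i|x_i-b|$. Taking $b=\mathbb E'\varphi_P(Z)$, the variance bound and (10) give
$$\mathcal G(P)\lesssim\sigma\Gamma+L\sigma^2d/N .$$
Together with (7), this proves (iii). ∎

## 5. Proof of Theorem 1

Fix $n$, and put $\sigma=\sigma_n$ and $g=\nabla U(m_{n-2k})$. All sums over $t$ below run over $n\le t<n+\ell$. For these $t$, we have $\sigma/2\le\sigma_t\le\sigma$, and Proposition 7 applies with this $g$.

Since $\mathbb E[m_{t+1}\mid\mathcal F_t]=\sum_iw_t^iX_t^i$, Lemma 4 gives
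$$g\cdot(m_{t+1}-m_t)\le-\tfrac p4G(g\cdot X_t)+2G\big(U(X_t)-g\cdot X_t\big)+4\eta_n+\epsilon_t, \tag{11}$$
where $\epsilon_t=g\cdot(m_{t+1}-\mathbb E[m_{t+1}\mid\mathcal F_t])$. The estimates (12) and (13) below are trivial if $g=0$, so we assume $g\ne0$ in proving them.

**The gain.** Let $Y_t$ be the fraction of the $N^2$ pairs $(i,j)$ with $|g\cdot(X_t^i-X_t^j)|\ge\sigma_t|g|$. Condition on $\mathcal F_{t-1}$, the parents and the crossover weights. For $i\ne j$, the difference is then Gaussian with variance $2\sigma_t^2|g|^2$. It lies in $(-\sigma_t|g|,\sigma_t|g|)$ with probability less than $0.6$.

Thus $\mathbb E[Y_t\mid\mathcal F_{t-1}]\ge\frac15$. By Azuma–Hoeffding, $\sum_tY_t\ge\ell/10$ with probability at least $1-e^{-\ell/50}$. On this event,
$$\sum_tG(g\cdot X_t)\ge\ell\sigma|g|/20. \tag{12}$$

**The sampling noise.** The projection of a child of generation $t+1$ on $g$ is
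$$\tfrac12g\cdot(X_t^I+X_t^J)+\sum_ag_a(\gamma_a-\tfrac12)(X_t^J-X_t^I)_a+\sigma_{t+1}\,g\cdot\xi .$$
Given $I,J$, the last two terms are centred. By Hoeffding's lemma and the conditional independence of the $N$ children,
$$\mathbb E[e^{u\epsilon_t}\mid\mathcal F_t]\le e^{u^2b_t^2/2}\quad(u\in\mathbb R),$$
where
$$b_t^2=\frac1N\Big[\operatorname{osc}(g\cdot X_t)^2+|g|^2\max_a(\operatorname{osc}X_{t,a})^2+\sigma^2|g|^2\Big].$$
By (4) and Proposition 7(ii), it is likely that all $b_t\le B_0\sigma|g|$, where $1\le B_0\lesssim1$ does not depend on $\ell$. Apply Markov's inequality to the supermartingale $\exp(u\sum\epsilon_t-\frac{u^2}2\sum b_t^2)$, with $u=\sqrt{2\Lambda/\ell}/(B_0\sigma|g|)$. It is then likely that
$$\sum_t\epsilon_t\le B_0\sigma|g|\sqrt{2\ell\Lambda}. \tag{13}$$

**Summation.** Choose
$$\ell=\max\{2k,\ \lceil2\Lambda(160B_0/p)^2\rceil\}\lesssim1 .$$
Then (12) is likely, and the right side of (13) is at most $c\ell\sigma|g|$.

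By Proposition 7(i), any two of the means $m_j$ with $n-2k\le j\le n+\ell$ are at distance $\lesssim\sigma\sqrt D$. Hence $|\nabla U(m_j)-g|\lesssim L\sigma\sqrt D$ for these $j$. Proposition 7(iii) now bounds the second term of (11) by $C\Lambda^CLD\sigma^2$. Since $p/80=2c$, summing (11) gives
$$g\cdot(m_{n+\ell}-m_n)\le-c\ell\sigma|g|+C\Lambda^CLD\sigma^2+4\ell\eta_n .$$
Replacing $g$ by $\nabla U(m_n)$ on both sides costs $\lesssim LD\sigma^2$. So does the Taylor remainder $\frac L2|m_{n+\ell}-m_n|^2$. This proves (1) for a sufficiently large $B\lesssim1$.

In generation $t$, the range of each coordinate extends by at most $\sigma_t\sqrt{2\Lambda}$ at either end. Together with (4), this gives (2), after enlarging $B$ if necessary. A union bound over $n$ completes the proof. ∎

## 6. Proof of Theorem 2

Put $\alpha=8\ell/H\le\frac18$. Since $\Delta_{j+1}\ge(1-\alpha)\Delta_j$, the schedule is admissible. For $\sigma=\sigma_{j\ell}$, substitution gives
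$$c\ell\sigma\sqrt{2\mu\Delta_j}=4\alpha\Delta_j,\qquad \ell BLD\sigma^2=\alpha\Delta_j,\qquad \tfrac L2\,dB\sigma^2\le\Delta_j/16. \tag{14}$$
Smoothness implies $|\nabla U|^2\le2L(U-U_*)$, so $\sqrt{U-U_*}$ is $\sqrt{L/2}$-Lipschitz.

Work on the event of Theorem 1, and let $h_j=U(m_{j\ell})-U_*$. We prove $h_j\le\Delta_j$ by induction, for $j\ell\le T$. By (2) and (14),
$$\sqrt{h_0}\le\sqrt{\Delta/2}+\tfrac14\sqrt{\Delta_0}\le\sqrt{\Delta_0}.$$

Suppose $h_j\le\Delta_j$. Again by (2) and (14),
$$U(X_t^i)-U_*\le\tfrac{25}{16}\Delta_j\qquad\text{for }j\ell\le t<(j+1)\ell,\ t\le T. \tag{15}$$
If $(j+1)\ell\le T$, it follows that $\eta_{j\ell}\le2\Delta_j/H+\eta\le3\Delta_j/H$, and so $4\ell\eta_{j\ell}\le2\alpha\Delta_j$. Then (1) gives
$$h_{j+1}\le h_j-4\alpha\sqrt{\Delta_jh_j}+3\alpha\Delta_j .$$
The function $h\mapsto h-4\alpha\sqrt{\Delta_jh}$ is convex, so its maximum on $[0,\Delta_j]$ is at an endpoint and equals $(1-4\alpha)\Delta_j$. Hence $h_{j+1}\le(1-\alpha)\Delta_j\le\Delta_{j+1}$.

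We have $(1-\alpha)^{\lfloor t/\ell\rfloor}\le\frac87e^{-8t/H}$. Thus (15) yields $U(X_t^i)-U_*\le2\max\{\Delta e^{-8t/H},H\eta\}$. Finally, $\inf V\ge U_*-\eta$, so
$$V-\inf V\le(1+1/H)(U-U_*)+2\eta .$$
Since $H\ge64$, the theorem follows. ∎

Theorem 1 also gives a bound without the Polyak–Łojasiewicz inequality.

**Corollary 8.** Let $V$ have $L$-Lipschitz gradient, with $V(x_0)-\inf V\le\Delta$. Use the constant mutation strength $\sigma=c\varepsilon/(2BLD)$. If
$$T\ge\ell+4c^{-2}BD\,(1+2L\Delta/\varepsilon^2),$$
then $\min_{t\le T}|\nabla V(m_t)|\le\varepsilon$ with probability at least $1-\delta$.

*Proof.* Take $U=V$. By (2), $V(m_0)-\inf V\le2\Delta+LdB\sigma^2\le2\Delta+\varepsilon^2/L$. By (1), every block of $\ell$ generations that starts with $|\nabla V(m_n)|>\varepsilon$ lowers $V(m_n)$ by more than $\ell c^2\varepsilon^2/(4BLD)$. This cannot happen in all $\lfloor T/\ell\rfloor$ blocks. ∎

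## 7. Proof of Theorem 3

We use the spherical cap bound: for a uniform unit vector $u\in\mathbb R^d$ and $x\ge0$, $\mathbb P(u_1\ge x)\le e^{-dx^2/2}$. In (a), (b) and (d) we choose $v$ at random. A fixed $v$ with the stated property then exists by averaging.

**(a)** By the cap bound, a maximal set of unit vectors with mutual distances greater than $\frac12$ has at least $e^{d/3}$ elements. A point solves at most one of them. Choose $v$ uniformly from this set, and fix the algorithm's random seed.

The run is determined by the weak ordering of its $Q$ evaluations, and there are at most $Q^Q$ such orderings. So at most $Q^{Q+1}$ points can ever be evaluated. The success probability is at most $Q^{Q+1}e^{-d/3}$, which is below $\frac14$ for $Q\le d/(4\log d)$ and large $d$.

**(b)** Choose $v$ uniformly among the $d$ coordinate vectors. Let $t_0$ be the first time with $\sigma_{t_0}<5/\sqrt d$, possibly infinite.

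The unit ball has volume at most $(2\pi e/d)^{d/2}$. An individual born before $t_0$ has conditional density at most $(50\pi/d)^{-d/2}$, so it lies in that ball with probability at most $e^{-d}$. Thus, except with probability $N(T+1)e^{-d}$, no individual enters the ball before $t_0$ within the horizon. No such individual solves $v$.

Suppose the run reaches generation $t_0$. Up to that generation, it coincides with the run on $\frac12|x|^2$ that uses the same randomness. The mean $y$ of that run at time $t_0$ is independent of $v$.

Consider a run of $n\le r_0\sqrt{d/B}/25$ generations. By (2), all its individuals from time $t_0$ on lie within $\ell^\infty$-distance $5n\sqrt{B/d}\le r_0/5$ of $y$. Success then requires $|y-r_0v|_\infty<r_0/2$, which holds for at most one coordinate vector $v$. The success probability is at most
$$\tfrac1{10}+e^{-d/2}+\tfrac1d<\tfrac14 .$$

**(c)** Fix any $v$. Whatever $\sigma$ is, an offspring satisfies
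$$|x+\sigma\xi-r_0v|^2\ge(1-u^2)\,|x-r_0v|^2,$$
where $u$ is the cosine of the angle between $\xi$ and $x-r_0v$. With probability at least $\frac34$, all of the at most $Nd$ offspring have $u^2\le b:=2\log(8Nd)/d$. During $n\le1/(2b)$ generations, every squared distance is then at least $r_0^2(1-b)^n\ge r_0^2/2$.

**(d)** Put $b=\sqrt{2\log(8Q)/d}\le r_0/4$. Define $V(x)=\frac12|x|^2$ if $\chi(x)|v\cdot x|\le b$, and $V(x)=U_v(x)$ otherwise. Wherever $V\ne U_v$, we have
$$|V-U_v|\le r_0b,\qquad U_v-\min U_v\ge r_0^2/2-r_0b\ge r_0^2/4 .$$
This gives the required bound on the perturbation.

Choose $v$ uniformly on the sphere. Fix the algorithm's seed, and consider the $Q$ points it evaluates on $\frac12|x|^2$. By the cap bound, with probability at least $\frac34$ all of them satisfy $\chi(x)|v\cdot x|\le b$. The run on $V$ is then identical, and it sees only values at least $0=V(x_0)$, although $\min V=-r_0^2/2$. ∎
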